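# Regular vertex models in $[d+1]$ dimensions: commutativity of the transfer matrices and necessity of the tetrahedron equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vertex models with $N$ states per link whose $R$-matrix is regular, i.e. equal to a full cyclic permutation at one value of the spectral parameter. For 3D models we prove that the layer transfer matrices commute if and only if the non-homogeneous tetrahedron equation has a solution with non-zero trace. The additional space of the intertwiners can be taken of dimension at most $N^2$, and this bound is attained for every $N$. In every dimension, commutativity on the single torus of side five implies commutativity on all tori. We also describe all regular solutions of the combined (simplified simplex) equations in every dimension: they are decoupled Yang–Baxter chains.

## 1 Introduction

In the Algebraic Bethe Ansatz, a commuting family of transfer matrices is obtained from a local identity for the weights. In 2D this identity is the Yang–Baxter equation (YBE) [1]. In 3D it is Zamolodchikov's tetrahedron equation (ZTE) [2], whose sufficiency for commutativity was shown in [3, 4]. A simplified version, with intertwiners acting on two spaces only, was introduced in [5].

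Khachatryan [6] extended the simplified version to all dimensions, under the name of *combined equations*, and showed that they ensure commutativity. The same paper proposes a stepwise test, in which commutativity is imposed on lattices of growing size without choosing a local equation. To obtain a local Hamiltonian, it asks that $R$ become a full permutation at some point. The solutions of the combined equations found there under this condition are effectively chains.

These conditions are only sufficient, and the stepwise test comes without a general stopping rule. In 2D the converse is understood. The YBE follows from commutativity under a non-degeneracy assumption, as shown by Lochak and Maillard [7] and explained in tensor network terms in [8]. It has recently been derived even from the Reshetikhin condition on the Hamiltonian [9].

For 3D, the closest results we know concern two planar tensor networks that generate the same state. If the tensors are normal, they differ by matrices on the links [10, 11], which in our setting means the combined equations. If they are semi-injective, their boundaries are related by a matrix product operator [12]. Without any assumption, equality of two networks on all tori is undecidable [13]. We assume neither normality nor semi-injectivity, only the locality condition of [6]. The same condition appears in [14], where it is noted that the cyclic permutation does not itself solve the homogeneous ZTE. We know of no earlier theorem that derives the ZTE from the commutativity of a regular family.

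In Section 2 we show that the stepwise test terminates: the torus of side five decides it, for all $d$ and $N$ (Theorem 1). Section 3 contains the main result: for regular 3D models the ZTE is necessary as well as sufficient, with the optimal bound $N^2$ on the dimension of the additional space (Theorem 2). In Section 4 we find all regular solutions of the combined equations, and see that the chain structure observed in [6] is forced (Theorem 3).

Several tools are borrowed. Lemma 1 is Corollary 7 of [11]; a proof is included in the Appendix. Cutting a network into slices follows [10, 12]. The estimate in Subsection 3.3 is of the type used to prove uniqueness of equilibrium states at high temperature [15]. The passage from a functional of finite rank to matrices is that of finitely correlated states [16]. The step specific to our problem is a set of strictly local relations for the global intertwiner, which forces this rank to be finite.

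## 2 Commutation of the transfer matrices for regular $R$-matrices

Let $V=\mathbb C^N$ with $N\ge2$, and let $\Omega\subset\mathbb C^m$ be a connected open set containing $0$. The matrix $R_{\mathbf a i}(u)$ is holomorphic in $u\in\Omega$. It acts on $d$ auxiliary copies $\mathbf a=(a^1,\dots,a^d)$ of $V$ and one quantum copy $i$. We call it **regular** if $R(0)=P$, where $P$ moves the contents of the spaces along the cycle
$$i\to a^1\to\dots\to a^d\to i. \tag{2.1}$$
Any other cycle through all $d+1$ spaces reduces to this one by renumbering the axes. No difference property or symmetry is assumed.

Place $R(u)$ at each site $s$ of a torus with periods $L_1,\dots,L_d$, and contract the $a^p$-output at $s$ with the $a^p$-input at $s+e_p$. This defines the transfer matrix $\tau(u)$. For regular $R$, $\tau(0)$ is the translation by $e_1+\dots+e_d$, and the logarithmic derivative at $0$ is a local Hamiltonian. We say that the transfer matrices *commute on this torus* if $[\tau(u),\tau(v)]=0$ for all $u,v\in\Omega$.

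The products $\tau(u)\tau(v)$ and $\tau(v)\tau(u)$ are built in the same way from
$$A=R_{\mathbf a i}(u)R_{\mathbf b i}(v),\qquad B=R_{\mathbf a i}(v)R_{\mathbf b i}(u), \tag{2.2}$$
with the space $W=V\otimes V$ on each link. At the origin $u=v=0$ both equal the permutation
$$A_0:\quad i\to b^1\to\dots\to b^d\to a^1\to\dots\to a^d\to i. \tag{2.3}$$
The double layer then consists of *wires*. Each wire starts at a quantum input, makes the steps $e_1,\dots,e_d,e_1,\dots,e_d$, and ends at a quantum output.

### 2.1 The local equations

For $d=2$, the non-homogeneous vertex ZTE [5, 6] is
$$\bar R^1_{ca^1b^1}\,\bar R^2_{ca^2b^2}\,R_{a^1a^2i}(u)\,R_{b^1b^2i}(v)=R_{b^1b^2i}(v)\,R_{a^1a^2i}(u)\,\bar R^2_{ca^2b^2}\,\bar R^1_{ca^1b^1}. \tag{2.4}$$
The intertwiners $\bar R^p$ depend on $(u,v)$ and share an additional space $C$, labelled $c$. Let $\pi_p$ exchange $a^p$ and $b^p$, and put $G^p=\pi_p\bar R^p$. Then (2.4) reads
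$$G^1G^2A=B\,G^2G^1. \tag{2.5}$$
The combined equations of [6], for any $d$, have no additional space:
$$G^1\cdots G^dA=B\,G^d\cdots G^1,\qquad G^p\in\operatorname{End}(V_{a^p}\otimes V_{b^p}). \tag{2.6}$$

### 2.2 Termination of the stepwise test

Let $X$ act on a finite-dimensional space $D\otimes Q$. Its *entries* are its matrix elements with respect to $Q$, which are operators on $D$. We call $X$ **$\ell$-injective** if the products of $\ell$ entries span $\operatorname{End}D$. This is an open condition, and it implies $(\ell+1)$-injectivity. Put
$$t_n(X)=\operatorname{tr}_D(X_1\cdots X_n)\in\operatorname{End}Q^{\otimes n}.$$

**Lemma 1** ([11]). *Let $X$ on $D\otimes Q$ and $Y$ on $D'\otimes Q$ be $\ell$-injective, and let $t_n(X)=t_n(Y)$ for some $n\ge2\ell+1$. Then $Y=\zeta\,\phi X\phi^{-1}$ with an isomorphism $\phi:D\to D'$ and $\zeta^n=1$.*

Note that $t_{n+1}(Y)=\zeta\,t_{n+1}(X)\neq0$. Hence $\zeta=1$ if $t_{n+1}(X)=t_{n+1}(Y)$ as well. By continuity, $\zeta=1$ also if $n$ is fixed and $X,Y$ are close enough to one fixed $\ell$-injective operator.

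Injectivity means that the map $Z\mapsto\operatorname{tr}_D(ZX_1\cdots X_\ell)$ is one-to-one. For a block made of wires, this holds whenever every wire crossing the boundary of the block has its other end at a quantum index of the block. Indeed, the map then copies all indices of $Z$ to quantum indices.

**Theorem 1.** *Let $R$ be regular, with any $d$ and $N$. If the transfer matrices commute on one torus with all $L_p\ge5$, they commute on every torus.*

*Proof.* Fix a direction $p$ with $L_p\ge5$; the other periods may be arbitrary. Contract the tensors $A$ within one slice $x_p=\text{const}$. This gives an operator $X$ on $D\otimes Q$, where $D$ belongs to the links of direction $p$ and $Q$ to the sites of the slice. Define $Y$ from $B$ in the same way. The hypothesis says that $t_{L_p}(X)=t_{L_p}(Y)$.

A wire makes only two steps in direction $p$, while passing through a block of two slices takes three. So $X=Y$ is $2$-injective at the origin. By Lemma 1, $Y=\phi X\phi^{-1}$ for $(u,v)$ near the origin. Thus $t_n(X)=t_n(Y)$ for every $n\geq 1$, first near the origin and then on $\Omega^2$ by the identity theorem.

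The period $L_p$ can therefore be replaced by any other. We do this for $p=1,\dots,d$ in turn. ∎

## 3 The 3D case: necessity of the tetrahedron equation

Equation (2.5) always has useless solutions, such as $G^1=0$. We exclude them by one scalar condition,
$$\operatorname{tr}_{C\otimes W\otimes W}\,(G^1G^2)\ne0. \tag{3.1}$$
The intertwiners are not required to be invertible.

**Theorem 2.** *Let $d=2$ and let $R$ be regular. The following are equivalent.*

1. *The transfer matrices commute on all tori.*
2. *They commute on the $5\times5$ torus.*
3. *At each $(u,v)$ of some non-empty open subset of $\Omega^2$, the ZTE (2.4) has a solution with finite-dimensional $C$ that satisfies (3.1).*
4. *At each $(u,v)$ of a neighbourhood of the origin, it has such a solution with $\dim C\le N^2$.*

*Outside a proper analytic subset, the solution in 4 can be given by meromorphic functions of $(u,v)$. For no $N$ can the bound $N^2$ be lowered.*

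Theorem 1 gives $1\Leftrightarrow2$, and $4\Rightarrow3$ is clear. We prove $3\Rightarrow1$ in Subsection 3.2, $1\Rightarrow4$ in Subsections 3.3 and 3.4, and the optimality of the bound in Subsection 3.5.

### 3.1 The global intertwiner on a staircase

Divide the $L\times L$ torus into antidiagonal rows. Row $n$ consists of the sites $(n+k,-k)$, $k\in\mathbb Z_L$. The $2L$ links entering a row cross a closed staircase. We give the *position* $2k-1$ to the link entering site $k$ in direction $e_1$, and the position $2k$ to the link entering it in direction $e_2$. The space $W_j$ at position $j$ has two factors $V$, which we call the *legs* $a_j$ and $b_j$.

The $e_1$-output of site $k$ enters site $k$ of the next row, and its $e_2$-output enters site $k-1$. So a row of each double layer is described by
$$\mathcal A=\Sigma\,A_1\cdots A_L,\qquad \mathcal B=\Sigma\,B_1\cdots B_L. \tag{3.2}$$
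These operators act on $D\otimes Q$, with $D=W^{\otimes2L}$ and $Q=V_1\otimes\dots\otimes V_L$. The factors $A_k,B_k$ act on $W_{2k-1}\otimes W_{2k}\otimes V_k$. The permutation $\Sigma$ moves the content of each even position $2k$ to $2k-2$.

Commutativity on the torus means $t_L(\mathcal A)=t_L(\mathcal B)$. We study the linear equation
$$\mathbf G\,\mathcal A=\mathcal B\,\mathbf G,\qquad \mathbf G\in\operatorname{End}D. \tag{3.3}$$
Let $Z_L\subset\Omega^2$ be the set where it has a non-zero solution. This set is defined by the vanishing of holomorphic minors, so it either has measure zero or equals $\Omega^2$.

**Lemma 2.**

*(a) Outside a proper analytic subset of $\Omega^2$, every non-zero solution of (3.3) is invertible.*

*(b) If $Z_L$ has positive measure, the transfer matrices commute on the $L\times L$ torus.*

*(c) If they commute on this torus and $L\ge9$, then $Z_L=\Omega^2$.*

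*Proof.* A wire has four steps, while passing through four rows takes five. Hence $\mathcal A$ is $4$-injective at the origin, and therefore outside a proper analytic subset. The kernel of $\mathbf G$ is invariant under the entries of $\mathcal A$, which proves (a).

In case (b) we have $Z_L=\Omega^2$. By (a), $t_L(\mathcal A)=t_L(\mathcal B)$ on a dense set, and so everywhere. In case (c), Lemma 1 with $\ell=4$ shows that $Z_L$ contains a neighbourhood of the origin. ∎

### 3.2 From the local equation to commutativity

Let $\Gamma^p$ be the transpose of $G^p$ in the space $C$. Then (2.5) is equivalent to
$$\Gamma^2\Gamma^1A=B\,\Gamma^1\Gamma^2. \tag{3.4}$$
Form the closed chain, in which subscripts denote positions:
$$\mathbf G^C_L=\operatorname{tr}_C\big(\Gamma^1_1\Gamma^2_2\,\Gamma^1_3\Gamma^2_4\cdots\Gamma^1_{2L-1}\Gamma^2_{2L}\big)=t_L(\Gamma^1\Gamma^2). \tag{3.5}$$
Cyclicity of the trace gives $\Sigma^{-1}\mathbf G^C_L\Sigma=t_L(\Gamma^2\Gamma^1)$. Therefore
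$$\mathbf G_L^C\text{ solves (3.3)}\iff t_L(\Gamma^2\Gamma^1A)=t_L(B\,\Gamma^1\Gamma^2). \tag{3.6}$$

Assume statement 3. By (3.4) and (3.6), $\mathbf G^C_L$ solves (3.3) for all $L$. Put $E=\operatorname{tr}_{W\otimes W}(\Gamma^1\Gamma^2)$. Condition (3.1) says that $\operatorname{tr}E\neq0$, so $E$ is not nilpotent. Hence $\operatorname{tr}\mathbf G^C_L=\operatorname{tr}E^L$ is non-zero for infinitely many $L$.

The open set in statement 3 is thus covered by the sets $Z_L$ with $L\ge5$, and one of them has positive measure. Lemma 2(b) and Theorem 1 give statement 1.

### 3.3 Local relations for the global intertwiner

For the converse we must show that a solution of (3.3) is a chain (3.5), with $C$ independent of $L$. From now on $L\ge9$.

**Lemma 3.** *For every leg $\lambda$ and every $\sigma\in\operatorname{End}V$ there are operators $o_A(\lambda)$ and $o_B(\lambda)$, holomorphic near the origin and both equal to $\sigma_\lambda$ at the origin, such that each solution of (3.3) satisfies*
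$$\mathbf G\,o_A(\lambda)=o_B(\lambda)\,\mathbf G. \tag{3.7}$$
*They act only on the window of positions given in the table below. They do not depend on $L$ and are covariant under shifts by two positions.*

*Proof.* Let $\langle\cdot\rangle_Q$ be the normalized partial trace over $Q$. Near the origin $A$ and $B$ are invertible. If $\mathbf GX=Y\mathbf G$, then (3.3) gives
$$\mathbf G\,\langle\mathcal A^{\pm1}X\mathcal A^{\mp1}\rangle_Q=\langle\mathcal B^{\pm1}Y\mathcal B^{\mp1}\rangle_Q\,\mathbf G.$$
We start from $X=Y=\sigma_{V_k}$, which commutes with $\mathbf G$, and apply this rule once or twice:

| leg $\lambda$ | $o_A(\lambda)$ | window |
|---|---|---|
| $a_{2k}$ | $\langle\mathcal A^{-1}\sigma_{V_k}\mathcal A\rangle_Q$ | $[2k-1,\,2k]$ |
| $a_{2k-1}$ | $\langle\mathcal A^{-1}o_A(a_{2k-2})\,\mathcal A\rangle_Q$ | $[2k-3,\,2k]$ |
| $b_{2k-1}$ | $\langle\mathcal A\,\sigma_{V_k}\mathcal A^{-1}\rangle_Q$ | $[2k-2,\,2k-1]$ |
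| $b_{2k}$ | $\langle\mathcal A\,o_A(b_{2k+1})\,\mathcal A^{-1}\rangle_Q$ | $[2k-2,\,2k+1]$ |

The operators $o_B$ are defined by the same formulas with $\mathcal B$.

In each conjugation, the factors of (3.2) that do not meet the conjugated operator cancel. The factors remaining in the four lines are $A_k$, $A_{k-1}A_k$, $A_k$ and $A_kA_{k+1}$. Together with the action of $\Sigma$, this gives the windows.

At the origin, $\mathcal A$ moves the contents of the spaces as follows:
$$V_k\to b_{2k-1},\qquad b_{2k+1}\to b_{2k}\to a_{2k-1}\to a_{2k-2},\qquad a_{2k}\to V_k. \tag{3.8}$$
So each of the four operators reduces to $\sigma_\lambda$. ∎

We shall use two features of the table. The window of a leg at position $j$ never extends beyond $j+1$, and the window of $a_{2k}$ ends at $2k$.

Let $I$ be the ring of $2L$ positions, the line $\mathbb Z$, or a half-line. Call a linear functional $\psi$ on the finitely supported operators on $I$ **admissible** if
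$$\psi\big(o_A(\lambda)\,z-z\,o_B(\lambda)\big)=0 \tag{3.9}$$
for all $z$ and $\sigma$, and for all legs $\lambda$ whose window lies in $I$. By (3.7), $z\mapsto\operatorname{tr}(z\mathbf G)$ is admissible on the ring.

In $\operatorname{End}V$ take the basis of the $N^2$ products of powers of the clock and shift matrices. A *string* is a tensor product of these matrices over the legs, with finitely many factors different from $1$. A product of strings is a string up to a phase.

**Lemma 4.** *There is a connected neighbourhood $U$ of the origin, independent of $I$, with the following property. Let $(u,v)\in U$, let $\psi$ be admissible on $I$, and let the string $x$ be non-trivial on a leg $\lambda$ whose window lies in $I$. Then*
$$|\psi(x)|\le\frac1N\,\max_{x'}|\psi(x')|, \tag{3.10}$$
*where $x'$ runs over the strings that agree with $x$ outside this window.*

*Proof.* Choose a basis matrix $\sigma$ with $\sigma_\lambda^{-1}x\sigma_\lambda=\omega x$, where $\omega^N=1$ and $\omega\ne1$. Write $o_A=\sigma_\lambda+\delta_A$ and $o_B=\sigma_\lambda+\delta_B$. Relation (3.9) with $z=\sigma_\lambda^{-1}x$ becomes
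$$(1-\omega)\,\psi(x)=\psi\big(\sigma_\lambda^{-1}x\,\delta_B-\delta_A\,\sigma_\lambda^{-1}x\big).$$
Expand $\delta_A$ and $\delta_B$ in strings supported in the window. Up to shifts there are finitely many coefficients, and all of them vanish at the origin. Choose $U$ so that the sum of their moduli is at most $|1-e^{2\pi i/N}|/N$. ∎

On the ring, (3.10) applies to every string $x\neq1$. Taking the maximum over such strings, we obtain
$$|\psi(x)|\le|\psi(1)|\quad\text{for all strings }x. \tag{3.11}$$
In particular, **an admissible functional on the ring is determined by $\psi(1)$.**

### 3.4 Construction of the intertwiners

Assume statement 1 and fix $(u,v)\in U$. By Lemma 2(c), equation (3.3) has a non-zero solution $\mathbf G_L$ for each $L\ge9$. By (3.11) its trace is non-zero. So
$$f_L(z)=\operatorname{tr}(z\mathbf G_L)/\operatorname{tr}\mathbf G_L$$
is the unique admissible functional on the ring with $f_L(1)=1$. It is bounded by $1$ on strings. By uniqueness it is invariant under shifts by two positions.

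A diagonal subsequence of the $f_L$ converges on every string. The limit $f$ is admissible on $\mathbb Z$, has the same bound and invariance, and satisfies $f(1)=1$.

**The additional space.** For an operator $y$ supported at positions $>j$, let $f_y$ be the functional $x\mapsto f(x\otimes y)$ on operators supported at positions $\le j$. Let $C_j$ be the span of all these $f_y$. Its elements are admissible on $(-\infty,j]$ and have finite norm
$$\|\psi\|=\sup_{\text{strings }x}|\psi(x)|.$$
The shift identifies all $C_j$ with even $j$ with one space $C$, and those with odd $j$ with one space $C'$.

Suppose that $\psi\in C_0$ vanishes on the $N^2$ strings supported on the single leg $b_0$, including the string $1$. Every other string is non-trivial on $a_0$ or on a leg at a position $\le-1$. The windows of all these legs lie in $(-\infty,0]$. Lemma 4 then gives $\|\psi\|\le\|\psi\|/N$, so $\psi=0$. Hence
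$$\dim C\le N^2. \tag{3.12}$$

**The local matrices.** For $z\in\operatorname{End}W_j$ define
$$\gamma_j(z):C_j\to C_{j-1},\qquad(\gamma_j(z)\psi)(x)=\psi(x\otimes z),$$
so that $\gamma_j(z)f_y=f_{z\otimes y}$. As $z$ varies, the images of these maps span $C_{j-1}$, and their kernels have zero intersection. In particular $C'$ is finite-dimensional. Define
$$\Gamma^1\in\operatorname{Hom}(C',C)\otimes\operatorname{End}W,\qquad\Gamma^2\in\operatorname{Hom}(C,C')\otimes\operatorname{End}W$$
by $\gamma_p(z)=\operatorname{tr}_W(z\Gamma^p)$ for $p=1,2$. Formulas (3.5) and (3.6) remain valid for these rectangular matrices.

**The trace is non-zero.** The operator $E=\gamma_1(1)\gamma_2(1)$ restricts $\psi\in C_0$ to the positions $\le-2$ and shifts the result back. Let $\psi_0\in C_0$ be the restriction of $f$, and put $\varepsilon(\psi)=\psi(1)$. Then
$$E\psi_0=\psi_0,\qquad \varepsilon E=\varepsilon,\qquad \varepsilon(\psi_0)=1.$$

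Let $\varepsilon(\psi)=0$, and let $\mu_j$ be the supremum of $|\psi|$ over strings supported at positions $\le j$. Lemma 4 gives $\mu_j\le\mu_{j+1}/N$ for $j\le-1$. Therefore $\|E\psi\|=\mu_{-2}\le N^{-2}\|\psi\|$. With (3.12) this yields
$$\lim_{M\to\infty}E^M=\psi_0\otimes\varepsilon,\qquad|\operatorname{tr}E^M-1|\le(N^2-1)N^{-2M}<1\quad(M\ge1). \tag{3.13}$$

**Injectivity.** The operator $E$ is a linear combination of entries of $\Gamma^1\Gamma^2$. Let $g,g'$ run over products of $n$ such entries. For large $n$ the vectors $g\psi_0$ span $C$, because they span all $f_y$ with $y$ supported on the first $2n$ positions. For large $n$ the covectors $\varepsilon g'$ span $C^*$, because they span the evaluations $\psi\mapsto\psi(x)$ with $x$ supported on the last $2n$ positions.

The operators $g(\psi_0\otimes\varepsilon)g'$ thus span $\operatorname{End}C$. By (3.13), so do the operators $gE^Mg'$ for large $M$. Hence $\Gamma^1\Gamma^2$ is $\ell$-injective for some $\ell$.

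The products of $\ell+1$ entries of $\Gamma^2\Gamma^1$ span the sum of the spaces $\gamma_2(z)(\operatorname{End}C)\gamma_1(z')$. By the properties of the images and kernels noted above, this sum is $\operatorname{End}C'$. Finally, multiplication by the invertible matrix $A$ or $B$ does not change the span of the entries. So $\Gamma^2\Gamma^1A$ and $B\,\Gamma^1\Gamma^2$ are both $(\ell+1)$-injective, with $Q=W\otimes W\otimes V$.

**The closed chain solves (3.3).** Extend $\gamma$ linearly to operators on an interval by
$$\gamma(z_j\otimes\dots\otimes z_{j'})=\gamma_j(z_j)\cdots\gamma_{j'}(z_{j'}).$$
Then $\operatorname{tr}(z\,\mathbf G^C_L)=\operatorname{tr}_C\gamma(z)$.

Let $w=o_A(\lambda)z-z\,o_B(\lambda)$, with $z$ supported in the window of $\lambda$. Admissibility of $f$ gives $f(x\otimes w\otimes y)=0$ for all $x$ and $y$, that is, $\gamma(w)=0$. By cyclicity of the trace, $z\mapsto\operatorname{tr}(z\,\mathbf G^C_L)$ is admissible on the ring. By the uniqueness following from (3.11), $\mathbf G^C_L$ is a multiple of $\mathbf G_L$, and so it solves (3.3).

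**The tetrahedron equation.** By (3.6),
$$t_L(\Gamma^2\Gamma^1A)=t_L(B\,\Gamma^1\Gamma^2)\quad\text{for all }L\ge9.$$
Lemma 1, used for two consecutive large values of $L$, gives an isomorphism $\phi:C'\to C$ with
$$\phi\,\Gamma^2\Gamma^1A\,\phi^{-1}=B\,\Gamma^1\Gamma^2. \tag{3.14}$$
Replace $\Gamma^1$ by $\Gamma^1\phi^{-1}$ and $\Gamma^2$ by $\phi\,\Gamma^2$. Both now act on $C\otimes W$, the product $\Gamma^1\Gamma^2$ is unchanged, and (3.14) becomes (3.4). Condition (3.1) is (3.13) with $M=1$, and the dimension bound is (3.12). This proves $1\Rightarrow4$.

By (3.13), the closed chains of these intertwiners are non-zero for every length. By Lemma 2(a), each of them is invertible for generic $(u,v)$.

**Dependence on the spectral parameters.** On $U$, the operator $\mathbf G_L/\operatorname{tr}\mathbf G_L$ is the unique solution of a linear system with holomorphic coefficients, so it is holomorphic. By (3.11) and Montel's theorem, one subsequence can be chosen for all of $U$, and then $f$ is holomorphic.

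The dimensions of $C$ and $C'$ are the ranks of the matrices $f(x\otimes y)$ at an even and an odd cut. Outside a proper analytic subset they are maximal, and fixed families of the $f_y$ form bases. In these bases the rectangular matrices $\Gamma^p$ are meromorphic by Cramer's rule.

After multiplication by $\phi$ on the right, (3.14) is linear in $\phi$. By Schur's lemma its solution space is one-dimensional. So $\phi$ can be chosen meromorphic as well.

### 3.5 Two examples and the optimality of the bound

For any $d$, write $R=P\check R$. Number the spaces of $\check R$ by $0$ for $i$ and $p$ for $a^p$. Number the spaces of $A$ in the order of the cycle (2.3): $0$ for $i$, $p$ for $b^p$, and $d+p$ for $a^p$. Then
$$A=A_0\,\check R_{d,\dots,2d}(u)\,\check R_{0,\dots,d}(v). \tag{3.15}$$
In this subsection $d=2$.

**Diagonal weights.** Let $\check R(u)=e^{uh}$, where $h$ is any diagonal matrix, with elements $h(\cdot,\cdot,\cdot)$. The Hamiltonian is $\sum_sh_{s,\,s-e_1,\,s-e_1-e_2}$. It includes the Ising energy of the triangular lattice. The intertwiners can be taken diagonal in the legs, with matrix elements in $C=V$
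$$\Gamma^1_{cc'}=\delta_{c',a^1}\,e^{(u-v)h(b^1,c,a^1)},\qquad\Gamma^2_{cc'}=\delta_{c',b^2}\,e^{(u-v)h(b^2,c,a^2)}.$$
Both sides of (3.4) equal $A_0$ times
$$\delta_{c',b^2}\exp\big[(u-v)h(b^1,c,a^1)+u\,h(i,b^1,b^2)+u\,h(b^2,a^1,a^2)\big].$$
These intertwiners satisfy (3.1) near the origin but are not invertible.

**A model that needs $\dim C=N^2$.** Let $S(u)=1+u\pi$, where $\pi$ is the flip on $V\otimes V$, and take $\check R_{012}(u)=S_{01}(u)$. By the YBE for $S$, the following two expressions agree:
$$F_{123}=S_{12}(u)S_{23}(u-v)S_{12}(v)^{-1}=S_{23}(v)^{-1}S_{12}(u-v)S_{23}(u). \tag{3.16}$$

For each $k$, let the labels $(0,1,2,3)$ now stand for $(V_{k+1},b_{2k+1},b_{2k},a_{2k-1})$. These quadruples are disjoint. By (3.15), $\mathcal A$ is the permutation (3.8) times $\prod_kS_{23}(u)S_{01}(v)$. The permutation moves $0\to1\to2\to3$ in each quadruple. So $\mathbf G=\prod_kF_{123}$ solves (3.3) provided that
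$$F_{012}\,S_{23}(u)S_{01}(v)=S_{23}(v)S_{01}(u)\,F_{123}.$$
Use the first form in (3.16) on the left and the second on the right. Both sides become $S_{01}(u)S_{12}(u-v)S_{23}(u)$. By Lemma 2(b) and Theorem 1, the transfer matrices commute.

Now take $(u,v)\in U$ with $u-v\ne0,-N$. The operator $S(u-v)$ then has tensor rank $N^2$ in $\operatorname{End}V\otimes\operatorname{End}V$. By the second form in (3.16), $F_{123}$ has the same rank between the space $1$ and the spaces $2,3$, that is, across the cut between positions $2k$ and $2k+1$. Two such cuts divide the ring into two arcs, and $\mathbf G$ has rank $N^4$ between them.

Take any solution of (2.4) with (3.1) at this point. As in Subsection 3.2, its chain $\mathbf G^C_L$ is a non-zero solution of (3.3) for some $L\ge9$. By (3.11) it is proportional to $\mathbf G$. Its rank between the two arcs is at most $(\dim C)^2$. Hence $\dim C\ge N^2$, which completes the proof of Theorem 2. ∎

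In particular, the customary choice $C=V$ misses some regular commuting families.

## 4 Regular solutions of the combined equations

We return to arbitrary $d\ge2$ and keep the numbering of (3.15).

**Theorem 3.** *A regular $R$ satisfies the combined equations (2.6) with non-zero intertwiners, for all $(u,v)$ near the origin, if and only if the following two conditions hold near the origin.*

*(a) There are holomorphic matrices $r$ on $V\otimes V$ and $\kappa^1,\dots,\kappa^{d-1}$ on $V$, equal to $1$ at $u=0$, such that*
$$\check R(u)=r_{0d}(u)\,\kappa^1_1(u)\cdots\kappa^{d-1}_{d-1}(u). \tag{4.1}$$

*(b) With $K=\kappa^{d-1}\cdots\kappa^1$, the matrix $\rho=r\,(1\otimes K)$ satisfies the non-homogeneous YBE*
$$G_{12}\,\rho_{23}(u)\rho_{12}(v)=\rho_{23}(v)\rho_{12}(u)\,G_{23} \tag{4.2}$$
*for some non-zero $G(u,v)$.*

*In that case $\tau(u)$ is a tensor product of chain transfer matrices, one for each line $s+\mathbb Z(e_1+\dots+e_d)$.*

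*Proof.* By (3.15), equation (2.6) reads
$$\prod_{p=1}^dG^p_{p-1,\,d+p-1}\;\check R_{d,\dots,2d}(u)\check R_{0,\dots,d}(v)=\check R_{d,\dots,2d}(v)\check R_{0,\dots,d}(u)\prod_{p=1}^dG^p_{p,\,d+p}. \tag{4.3}$$
Group the spaces by their residue modulo $d$. The classes are $\{0,d,2d\}$ and $\{q,d+q\}$ for $1\le q<d$. Each intertwiner acts within one class.

Suppose that (4.3) holds, and first put $v=0$. Normalize each $G^p$ to norm one, and let $(g^1,\dots,g^d)$ be any limit point as $u\to0$. Equal non-zero tensor products have proportional factors, so
$$g^{q+1}\propto g^q,\qquad g^1\otimes1\propto1\otimes g^d.$$
Thus all $g^p$ are scalars. After rescaling, $G^p(u,0)\to1$ as $u\to0$, and these matrices are invertible for small $u$.

Let $\mathcal M_q\subset\operatorname{End}V$ be the span of the operators obtained from $\check R(u)$ by taking matrix elements in all spaces except $q$. In (4.3) with $v=0$, take matrix elements outside the class $\{q,d+q\}$ and compare the spans. This gives
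$$G^{q+1}(1\otimes\mathcal M_q)(G^q)^{-1}=\mathcal M_q\otimes1.$$

If $z\ne0$ is traceless, then $1\otimes z$ is orthogonal to $\operatorname{End}V\otimes1$ in the Hilbert–Schmidt product. Multiplication by matrices sufficiently close to $1$ cannot bring it into that subspace, and the required closeness does not depend on $z$. So for small $u$ the space $\mathcal M_q$ contains no such $z$. It is therefore spanned by one matrix $\kappa^q$, which we normalize by $\operatorname{tr}\kappa^q=N$. This proves (4.1). The factors are normalized partial traces of $\check R$, so they are holomorphic and equal to $1$ at $u=0$.

Given (4.1), both sides of (4.3) are tensor products over the classes, for all small $u,v$. After a successive rescaling of $G^2,\dots,G^d$, the equation is equivalent to
$$G^{q+1}\big(\kappa^q(v)\otimes\kappa^q(u)\big)=\big(\kappa^q(u)\otimes\kappa^q(v)\big)G^q,\qquad1\le q<d,$$
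$$G^1_{12}\,r_{23}(u)r_{12}(v)=r_{23}(v)r_{12}(u)\,G^d_{23}.$$
The first line determines all $G^p$ from $G=G^1$. In particular,
$$G^d=\big(K(u)\otimes K(v)\big)\,G\,\big(K(v)\otimes K(u)\big)^{-1}.$$
The second line then becomes (4.2). This proves both implications.

Finally, under (4.1) the auxiliary output of $r$ at the site $s$ makes the steps $e_1,\dots,e_d$ and is multiplied by $K$ on the way. It then enters $r$ at the site $s+e_1+\dots+e_d$. So different diagonal lines do not interact. ∎

For instance, the triangular Ising example and the second example of Subsection 3.5 are not of the form (4.1). They have commuting transfer matrices and satisfy the ZTE, but they do not satisfy the combined equations.

## 5 Summary

For regular 3D vertex models, three conditions coincide: commutativity on all tori, commutativity on the $5\times5$ torus, and the non-homogeneous tetrahedron equation with non-zero trace and $\dim C\le N^2$. For two-state models, including the 20-vertex models of [6], a search with $\dim C\le4$ therefore finds every regular commuting family. In every dimension the stepwise test is decided at side five. The combined equations capture only those regular families that split into diagonal Yang–Baxter chains.

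The proofs use regularity throughout, and we make no claim for $R$-matrices without a permutation point. We also leave open whether commutativity implies the higher simplex equations for $d\ge3$. There the global intertwiner lives on a lattice of dimension at least two, and the half-line construction of Subsection 3.4 has no direct analogue.

## A Appendix

We prove Lemma 1. Let $\mathcal S_k$ be the span of the products $X^w$ of $k$ entries of $X$, indexed by words $w$ of length $k$. If $\mathcal S_\ell=\operatorname{End}D$, then
$$\mathcal S_{\ell+1}=\mathcal S_1\operatorname{End}D\supseteq\mathcal S_\ell\operatorname{End}D=\operatorname{End}D.$$
So injectivity persists for all lengths $\ge\ell$.

Let $k\in\{\ell,\ell+1\}$, so that $n-k\ge\ell$. Suppose that $\sum_{|w|=k}c_wX^w=0$. Since $t_n(X)=t_n(Y)$, the operator $\sum c_wY^w$ has zero trace against all products of $n-k$ entries of $Y$, and so it vanishes. The same holds with $X$ and $Y$ exchanged. Hence $X^w\mapsto Y^w$ defines linear bijections $\operatorname{End}D\to\operatorname{End}D'$, which we call $\Phi$ for $k=\ell$ and $\Psi$ for $k=\ell+1$.

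Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication. For each entry $X^\alpha$ we have
$$\mathsf L_{Y^\alpha}=\Psi\,\mathsf L_{X^\alpha}\Phi^{-1},\qquad\mathsf R_{Y^\alpha}=\Psi\,\mathsf R_{X^\alpha}\Phi^{-1}.$$
Left and right multiplications commute. With $\Theta=\Phi^{-1}\Psi$, this gives
$$\mathsf L_Z\,\Theta\,\mathsf R_{Z'}=\mathsf R_{Z'}\,\Theta\,\mathsf L_Z \tag{A.1}$$
for any two entries $Z,Z'$ of $X$.

If (A.1) holds for the pairs $(\mathsf L_1,\mathsf R_1)$ and $(\mathsf L_2,\mathsf R_2)$, then
$$\mathsf L_1\mathsf L_2\Theta\mathsf R_2\mathsf R_1=\mathsf R_2\mathsf L_1\Theta\mathsf R_1\mathsf L_2=\mathsf R_2\mathsf R_1\Theta\mathsf L_1\mathsf L_2.$$
By induction, (A.1) holds for products of $\ell$ entries, and thus for all $Z,Z'\in\operatorname{End}D$. Taking $Z=1$ or $Z'=1$ shows that $\Theta$ commutes with all left and right multiplications. It is therefore a scalar $\zeta\neq0$.

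Now $\mathsf L_{Y^\alpha}=\zeta\,\Phi\mathsf L_{X^\alpha}\Phi^{-1}$. Since the entries generate the full matrix algebras, conjugation by $\Phi$ defines an algebra isomorphism $\theta:\operatorname{End}D\to\operatorname{End}D'$ with $Y^\alpha=\zeta\,\theta(X^\alpha)$. By the Skolem–Noether theorem, $\theta(Z)=\phi Z\phi^{-1}$ for some isomorphism $\phi:D\to D'$. Finally, $t_n(X)=t_n(Y)\ne0$ gives $\zeta^n=1$. ∎
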